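\documentclass[review]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}
\newcommand{\Fi}{F_{\rm in}}
\newcommand{\Fo}{F_{\rm out}}
\newcommand{\Et}{E^{(t)}}

\begin{document}
\begin{frontmatter}
\title{Strong field double ionization of ${\rm H}_2$: Exact saturation thresholds from phase-space areas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The field at which sequential double ionization becomes complete is determined for the classical collinear model of ${\rm H}_2$, exactly in the low-frequency limit and for every internuclear distance $R$. It equals the static barrier-suppression field only for $R\le\sqrt2$. At larger distances it is strictly lower and is set by a comparison of two phase-space areas. Above it the surviving area is exponentially small, even when a binding well exists at every instant. We prove that this threshold has a single minimum in $R$, and that at $R=\sqrt2$ a finite frequency $\omega$ lowers it by an amount of order $\omega^{3/5}$. Saturation below the static field is also proved for the two-electron Hamiltonian, recollisions included.
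\end{abstract}
\end{frontmatter}

\section{Introduction}

In a strong laser pulse, the double ionization yield rises with intensity through a ``knee''~\cite{walk94} and then saturates. The knee is attributed to recollisions~\cite{cork93,scha93}, and the saturation to the removal of the electrons one after the other. Classical trajectories reproduce both features~\cite{ho05}.

Mauger, Chandre and Uzer related these features to the phase space of an ``inner'' and an ``outer'' electron, in helium~\cite{maugHe} and in ${\rm H}_2$~\cite{maugH2}. The approach was later extended to delayed ionization~\cite{maug12}. For the intensity $I^{(t)}$ of complete double ionization of ${\rm H}_2$, Ref.~\cite{maugH2} gives two estimates. One is an upper bound, the intensity at which a static field removes the well of the inner electron. The other comes from the numerical continuation of a periodic orbit at $R=1.4$ and $\omega=0.0584$. It is left open when the static bound is sharp, and what replaces it when it is not.

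Stretched molecules are known to ionize more easily near a critical distance~\cite{zuo95,seid95}. This effect has been described by over-the-barrier models~\cite{post95}, by classical simulations~\cite{vill96}, and through the opening of nested separatrices in a static field~\cite{chom19}. We are not aware of an exact saturation threshold in this literature. Here we derive one. The mechanism is as follows:

\begin{itemize}
\item Near a crest of a strong enough field, a bound inner electron lies in the downfield well, inside a separatrix loop.
\item The area enclosed by its orbit is an adiabatic invariant. If the loop is smaller than one lobe of the field-free double well, the electron is still at the same nucleus when the field vanishes.
\item To be bound near the next crest, it would have to be at the other nucleus at that same moment. Apart from an exponentially small set, no trajectory survives both crests.
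\item If the loop is larger than the lobe, a band of trajectories along the inner separatrix survives the whole pulse.
\end{itemize}

This gives the threshold for all $R$ (Result~\ref{r1}), a unique critical distance (Result~\ref{r2}), a frequency scaling law at $R=\sqrt2$ (Result~\ref{r3}), and complete double ionization below the static bound for two interacting electrons (Result~\ref{r4}). The bookkeeping of swept areas, and of energy steps near a separatrix, is borrowed from adiabatic theory~\cite{akn,cary86,neis17}. The estimates that we need are derived below.

\section{Hamiltonian models and thresholds for ${\rm H}_2$}

We use the one-dimensional model of Ref.~\cite{maugH2}, with fixed nuclei, in atomic units and without the constant $1/R$:
\begin{equation}\label{H}
\mathcal H=\frac{p_x^2+p_y^2}{2}+V(x)+V(y)+w(x-y)-(x+y)F,
\end{equation}
where $w(u)=(1+u^2)^{-1/2}$ and $V(y)=-w(y-R/2)-w(y+R/2)$. The laser force is $F=E_0f(s)\sin s$ with $s=\omega t\in[0,16\pi]$. The envelope $f$ is the 2-4-2 trapezoid, with plateau $[4\pi,12\pi]$. We write
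\[
g(u)=u(1+u^2)^{-3/2},\qquad G(y)=V'(y)=g(y-R/2)+g(y+R/2),
\]
so that $|g|\le g_m=2/(3\sqrt3)$. The inner electron, with momentum $p=p_y$, obeys
\begin{equation}\label{inner}
\ddot y=F-G(y)+\xi .
\end{equation}
Here $\xi=g(y-x)$ for Hamiltonian~(\ref{H}), and $\xi=0$ for the reduced Hamiltonian $\mathcal H_2=p^2/2+V(y)-Fy$ from which $I^{(t)}$ is obtained in Ref.~\cite{maugH2}.

We use a distance criterion for ionization. An electron is \emph{retained} if it stays within a distance $L$ of the origin during the whole pulse, where $L$ is fixed but arbitrarily large. The letters $C,c$ denote positive constants independent of $\omega$.

\paragraph*{Frozen field}
We begin with constant $F$ and the potential $U=V-Fy$.

\begin{lemma}\label{l1}
On $y>0$, the odd function $G$ has one maximum $\Fo=G(y_*)$. For $R\le\sqrt2$ it has no other critical point there, and we set $\Fi=0$. For $R>\sqrt2$ it has exactly one more, a minimum $-\Fi<0$. These extrema are nondegenerate. As $R$ grows, $\Fo$ decreases strictly to $g_m$ and, for $R>\sqrt2$, $\Fi$ increases strictly to $g_m$.
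\end{lemma}

\begin{proof}
Let $k=g'=(1-2u^2)(1+u^2)^{-5/2}$ and $u_0=1/\sqrt2$. With $u=y-R/2$ and $v=y+R/2>|u|$, critical points satisfy $k(u)=-k(v)$. This means $v>u_0$ and $u=\pm\varphi(v)$, where $\varphi\in(0,u_0)$ solves $k(\varphi)=-k(v)$. Since $\min k>-1/4$ and $k(1/2)>1/4$, we have $\varphi>1/2$.

The derivative $k'=(6u^3-9u)(1+u^2)^{-7/2}$ is negative and increasing on $[1/2,\sqrt{3/2})$, and $k'(u_0)^2=2304/2187>1$. For $v\ge\sqrt{3/2}$ we have $0\le k'(v)<6(1+v^2)^{-2}<1$. Hence $|k'(v)|<|k'(\varphi)|$ for all $v>u_0$, that is, $|\varphi'|<1$.

The two branches $R=v\mp\varphi(v)$ therefore increase strictly, from $0$ and from $\sqrt2$ respectively. On each of them $G''=k'(u)+k'(v)$ has the sign of $k'(u)$. The derivative of either extreme value with respect to $R$ is $k(v)<0$, and the limits follow from $g(v)\to0$.
\end{proof}

For $-\Fi<F<\Fo$ and $R>\sqrt2$ there is a right well, located on the increasing branch of $G$ in $y>0$. There is an inner saddle $y_i$ for $|F|<\Fi$, and an outer saddle $y_o>y_*$ for $0<F<\Fo$. We call their energies $h_i$ and $h_o$. The left well is the mirror image of the right well at force $-F$.

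Let $\Sigma(F)$ be the area filled by the closed orbits that surround the bottom of the right well and no other equilibrium. Thus $\Sigma(0)$ is the area of one lobe of the field-free figure eight.

The energy of an equilibrium has $F$-derivative $-y$, so $h_o-h_i$ decreases with $F$, starting from $-V(0)>0$. Let $F_m$ be its zero, or $F_m=\Fi$ if it has none. For $F\le F_m$ the region measured by $\Sigma$ is bounded by the lobe $p^2/2=h_i-U$, and $\partial_F(h_i-U)=y-y_i>0$. For $F>F_m$ it is bounded by the loop $p^2/2=h_o-U$, and $\partial_F(h_o-U)=y-y_o<0$. Hence $\Sigma$ increases strictly up to $F_m$, and decreases strictly and continuously to zero on $(F_m,\Fo)$. In particular,
\begin{equation}\label{uni}
\Sigma(F)\ge\min\{\Sigma(F'),\Sigma(F'')\}\qquad\text{for }F'\le F\le F''.
\end{equation}
Also $\Sigma'(0)=\int y\,dt>0$, the integral being taken along the field-free homoclinic orbit.

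For every $R$ and $\Fi<F<\Fo$ there is a single well, and the bounded orbits fill exactly the closed loop of $y_o$. We denote its area by $\Sigma(F)$ for $R\le\sqrt2$ as well. With $\delta=\Fo-F$ and $\gamma=|G''(y_*)|/2$, the cubic approximation of $U$ gives
\begin{equation}\label{loop}
\Sigma(F)\sim\frac{24\sqrt2}{5}\gamma^{-3/4}\delta^{5/4}\qquad(\delta\to0).
\end{equation}

Next we recall adiabatic invariance~\cite{akn}. Let $J(y,p,F)$ be the area enclosed by the frozen orbit through $(y,p)$. Consider a compact family of closed orbits, which may contain a nondegenerate well bottom but no separatrix. The function $\partial_FJ$ is even in $p$ and has zero time average on each orbit. So there is a smooth $\chi$, odd in $p$, whose derivative along the frozen flow is $-\partial_FJ$. Along Eq.~(\ref{inner}),
\[
\frac{d}{dt}(J+\dot F\chi)=\ddot F\chi+\dot F^2\partial_F\chi+\xi\,\partial_p(J+\dot F\chi).
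\]
Both $\chi$ and $\partial_F\chi$ are $O(|p|)=O(\sqrt J)$, and $F$ and $\dot F$ have a bounded number of monotonic pieces. As long as the trajectory stays in the family, it follows that
\begin{equation}\label{ad}
|\Delta J|\le C\Big(\omega+\int|\xi|\,dt\Big),\qquad
|\Delta\sqrt J|\le C\max|\dot F|\quad\text{if }\xi=0 .
\end{equation}

\paragraph*{Sequential double ionization (SDI)}
We define $\Et=\Fo$ for $R\le\sqrt2$, and
\begin{equation}\label{Et}
\Et=\inf\{F\in(\Fi,\Fo):\ \Sigma(F)<\Sigma(0)\}\qquad\text{for }R>\sqrt2 .
\end{equation}
In the second case $\Et<\Fo$. It is the root of $\Sigma(F)=\Sigma(0)$ above $\Fi$ if there is one, and $\Fi$ otherwise. The static bound of Ref.~\cite{maugH2} is $\Fo$. Let $A_L$ be the area of the set of retained initial conditions of $\mathcal H_2$.

\begin{result}\label{r1}
Let $R>0$.
\begin{itemize}
\item[(a)] If $E_0>\Et$, then for every $L$ we have $A_L\le Ce^{-c/\omega}$ for small $\omega$.
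\item[(b)] If $E_0<\Et$, then $\liminf_{\omega\to0}A_L>0$ for large $L$.
\end{itemize}
\end{result}

For $R\le\sqrt2$, part (a) is immediate, since $\ddot y\ge c$ for a time of order $1/\omega$. For $R>\sqrt2$, fix $\Et<F_1<F_2<\min(E_0,\Fo)$. Let $I$ be a phase interval of the plateau on which $F$ runs monotonically between $-F_2$ and $F_2$. Let $I_\pm\subset I$ be the parts where $F_1\le\pm F\le F_2$. The next lemma says that a survivor must balance on the moving barrier top. It allows $\xi\ne0$ for later use.

\begin{lemma}\label{l2}
Take a sequence of solutions of Eq.~(\ref{inner}) with $\omega\to0$, such that $|y|\le L$ and $\int|\xi|\,dt\to0$ on a phase neighborhood of $I$. There are a subsequence and a sign with the following property. If $|\xi|\le\omega^3$ on an interval $I'\subset I_\pm$, then $u=y\mp y_o(|F|)$ eventually satisfies
\begin{equation}\label{ride}
|u|+|\dot u|\le C_0\omega^2
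\end{equation}
on any closed interval interior to $I'$. The constant $C_0$ does not depend on the sequence.
\end{lemma}

\begin{proof}
Position and force are bounded, hence so is $p$. The energy $h=p^2/2+U$ obeys $\dot h=-\dot Fy+\xi p$, so along a subsequence it converges uniformly as a function of $s$. Any limit of states in $I_\pm$ has a bounded frozen orbit, and therefore lies in the closed loop.

Suppose the limit energy is below the saddle energy at some phase in $I_+$. The limit area there satisfies $J<\Sigma(F)<\Sigma(0)$. By Eqs.~(\ref{uni}) and~(\ref{ad}), the electron is strictly inside the right lobe when $F=0$. If the same happened in $I_-$, it would be strictly inside the left lobe at that moment. The two cannot both occur. By symmetry we may assume that $e=h-h_o\to0$ uniformly on $I_+$. The state is then uniformly close to the separatrix, and
\[
\dot e=-\dot Fu+\xi p,\qquad c\omega\le|\dot F|\le C\omega .
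\]

Call a \emph{visit} a maximal time interval $[t_1,t_2]$ in $I'$ on which $|u|\le\eta$, with $\eta$ small. During a visit $\ddot u=q(t)u+O(\omega^2)$ with $\lambda^2\le q\le C$, for some $\lambda>0$. The maximum principle gives
\begin{equation}\label{mp}
|u|\le\eta\big(e^{-\lambda(t-t_1)}+e^{-\lambda(t_2-t)}\big)+C\omega^2 .
\end{equation}
Up to a constant factor, the same bound holds for $|\dot u|$ on visits longer than $2$. Only the first and last visits can be shorter, and we then ignore them.

By Eq.~(\ref{mp}), $e$ changes by at most $C(\eta\omega+\omega^2)$ during a visit. Between two visits the electron follows the homoclinic orbit for a bounded time. There $e$ changes by at least $c_1\omega$, with the sign of $\dot F$ and with $c_1$ independent of $\eta$. We fix $\eta$ so small that the values $e_j$ at the midpoints of the visits are monotonic, with gaps of at least $c_1\omega/2$. Since $e\to0$, the number of visits is $N=o(1/\omega)$, and the time spent outside visits is $o(1/\omega)$.

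A visit of duration $T_j$ has $|e_j|\le C(e^{-\lambda T_j}+\omega^2)$, by Eq.~(\ref{mp}) and $p=\dot u+O(\omega)$. The number $n(T)$ of visits longer than $T$ thus obeys $n-1\le C(e^{-\lambda T}/\omega+\omega)$. Because $n$ is an integer, $n-1\le2Ce^{-\lambda T}/\omega$ for small $\omega$. Integrating over $T$, all visits but the longest last at most $NT_0+Ce^{-\lambda T_0}/\omega$ in total, for any $T_0$. This is again $o(1/\omega)$. One visit therefore covers all but a vanishing fraction of $I'$, and Eq.~(\ref{mp}) gives Eq.~(\ref{ride}).
\end{proof}

\begin{proof}[Proof of Result~\ref{r1}]
(a) For small $\omega$, every retained trajectory satisfies Eq.~(\ref{ride}) on the middle half of $I_+$ or of $I_-$. Otherwise a sequence of exceptions would contradict Lemma~\ref{l2}. The difference $z$ of two such trajectories, with the same sign, obeys $\ddot z=qz$ with $\lambda^2\le q\le C$. Hence $|z|+|\dot z|\le Ce^{-c/\omega}$ at the midpoint. The flow preserves area, which proves (a).

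(b) If $R\le\sqrt2$ or $E_0<\Fi$, one well persists for all $|F|\le E_0$. Equation~(\ref{ad}) carries a fixed annulus of small orbits through the pulse.

The remaining case is $R>\sqrt2$ and $\Fi\le E_0<\Et$. Choose $E_1\in(E_0,\Et)$, so that $\Sigma(E_1)>\Sigma(0)$. For small $\epsilon>0$, Eq.~(\ref{uni}) gives $\Sigma\ge\Sigma(\epsilon)$ on $[\epsilon,E_1]$. Let $B_0$ be the part of the two lobes at $F=0$ where $J>\Sigma(-\epsilon)$. Its area is $2\Sigma'(0)\epsilon+o(\epsilon)$. Let $B_\epsilon$ be the part of the right lobe at $F=\epsilon$ where $J>\Sigma(-\epsilon)$.

For $0\le F\le\epsilon$ the figure eight has area $\Sigma(F)+\Sigma(-F)=2\Sigma(0)+o(\epsilon)$. Let $M$ be the maximum of this area. Let $D_F$ be the region inside the curve of area $M$ around both wells, with the parts of the lobes where $J\le\Sigma(-\epsilon)$ removed. Orbits of area slightly above $M$, or slightly below $\Sigma(-\epsilon)$, meet no separatrix in this range of $F$. By Eq.~(\ref{ad}) they act as barriers. The flow therefore maps $D_0$ onto $D_\epsilon$ as $F$ rises, and back as $F$ falls, up to an area that vanishes with $\omega$.

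The sets $D_0$ and $D_\epsilon$ differ from $B_0$ and $B_\epsilon$ only by outer bands of area $o(\epsilon)$. While $F\ge\epsilon$, Eq.~(\ref{ad}) carries $B_\epsilon$ over the crest and back onto itself, again up to vanishing area. By the symmetry of $B_0$, negative half-cycles behave alike. Each of the 16 half-cycles thus loses an area $o(\epsilon)$ of $B_0$, and the rest stays in a bounded region. Hence $\liminf A_L\ge2\Sigma'(0)\epsilon-o(\epsilon)>0$.
\end{proof}

\paragraph*{Dependence on the internuclear distance}
The static bound decreases for all $R$. The true threshold does not.

\begin{result}\label{r2}
The function $\Et(R)$ is continuous. There is a finite $R_c>\sqrt2$ such that $\Et$ decreases strictly on $(0,R_c]$ and increases strictly on $[R_c,\infty)$, where it equals $\Fi$. As $R\downarrow\sqrt2$,
\begin{equation}\label{onset}
\Fo-\Et\sim\left(\frac{5\kappa^{3/2}\gamma^{3/4}}{18\sqrt2\,\beta}\right)^{4/5}(R-\sqrt2)^{6/5},
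\end{equation}
with $\kappa=3\sqrt2\,(2/3)^{7/2}$ and $\beta=7(2/3)^{9/2}$.
\end{result}

\begin{proof}
For $R$ just above $\sqrt2$ and small $y$, $G(y)\simeq-\kappa(R-\sqrt2)y+\beta y^3$. Hence $\Sigma(0)\sim4[\kappa(R-\sqrt2)]^{3/2}/(3\beta)$. With Eq.~(\ref{loop}) this gives Eq.~(\ref{onset}). Continuity for $R>\sqrt2$ follows because $\Sigma$ is jointly continuous in $(R,F)$ and strictly decreasing in $F$ for $\Fi<F<\Fo$.

Let $R>\sqrt2$ and use $u=y-R/2$. The field-free lobe is $p^2/2=w(u)+w(u+R)-2w(R/2)$. The $R$-derivative of the right side is $g(R/2)-g(u+R)$, which is positive for $y>0$. So $\Sigma_R(0)$ increases strictly with $R$.

Suppose that $F>\Fi$ and $\Sigma_R(F)\le\Sigma_R(0)$. Then the loop lies in $y>0$. Otherwise we would have $h_o\ge V(0)$, hence $h_o-U(y)>V(0)-V(y)$ for $y>0$, and the loop would strictly contain the field-free lobe.

On $y>0$, the force $G_R=g(u)+g(u+R)$ decreases with $R$ at fixed $u$. Take $R'>R$ and $F'\ge F$ with $\Fi(R')<F'<\Fo(R')$. At the new outer saddle $u_o'$ we have $G_R>F$, so it lies between the old well bottom and the old saddle $u_o$. For $u\le u_o'$ in the old loop,
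\[
\int_u^{u_o'}(G_{R'}-F')<\int_u^{u_o}(G_R-F).
\]
The two sides are the values of $p^2/2$ on the two loops. Therefore
\begin{equation}\label{cmp}
\Sigma_{R'}(F')<\Sigma_R(F)\le\Sigma_R(0)<\Sigma_{R'}(0).
\end{equation}

Since $\Fi$ increases, Eq.~(\ref{cmp}) shows that once $\Et=\Fi$, this remains true at all larger distances. It does happen for large $R$: both $\Fi$ and $\Fo$ tend to $g_m$, so the loops with $F>\Fi$ shrink to a point. Let $R_c$ be the first such distance. By Eq.~(\ref{onset}), $R_c>\sqrt2$. On $(\sqrt2,R_c)$ we have $\Sigma_R(\Et)=\Sigma_R(0)$, and Eq.~(\ref{cmp}) forces $\Et$ to decrease strictly. Lemma~\ref{l1} covers the other two ranges.
\end{proof}

A rough quadrature by hand, which is not used in any proof, indicates the size of the effect. At $R=3$ it gives $\Fi\approx0.24$, $\Fo\approx0.45$, $\Sigma(\Fi)\approx1.9$ and $\Sigma(0)\approx1.8$. So $R_c\approx3$, where $I^{(t)}\approx2\times10^{15}\ {\rm W\,cm^{-2}}$. This is less than a third of the static bound at the same distance.

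\paragraph*{Dependence on the frequency at $R=\sqrt2$}
At this distance, which is about $1\%$ above the bond length of ${\rm H}_2$, the bottom of the well is quartic. Each zero of the field then excites the electron, and this lowers the threshold.

\begin{result}\label{r3}
Let $R=\sqrt2$ and $E_0=\Fo-a\,\omega^{3/5}$ with $a$ fixed, and let $L$ be large. There are constants $0<a_1<a_2$ such that, for small $\omega$,
\[
A_L\le C\exp(-c\,\omega^{-11/20})\quad\text{if }a<a_1,\qquad
A_L\ge c\,\omega^{3/4}\quad\text{if }a>a_2 .
\]
\end{result}

\begin{proof}
We first make Eq.~(\ref{ad}) uniform. On a range $\sigma\le F\le2\sigma$ with $\sigma$ small, rescale lengths by $\sigma^{1/3}$, times by $\sigma^{-1/3}$ and areas by $\sigma$. On a range $\sigma\le\delta\le2\sigma$, rescale them by $\sigma^{1/2}$, $\sigma^{-1/4}$ and $\sigma^{5/4}$. The rescaled forces converge smoothly as $\sigma\to0$. Equation~(\ref{ad}) bounds $|\Delta\sqrt J|$ on the two ranges by $C\omega\sigma^{-5/6}$ and $C\omega\sigma^{-5/8}$. Summing over dyadic $\sigma$ gives
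\begin{equation}\label{dy}
|\Delta\sqrt J|\le C\omega\big(F_{\min}^{-5/6}+\delta_{\min}^{-5/8}\big),
\end{equation}
as long as $F>0$ and $J\le\min(F,\Sigma/2)$. For $\delta_{\min}\ge c\omega^{3/5}$ the second term is $o(\omega^{3/8})$.

\emph{Survival.} Start from the set $J\le\omega^{3/4}$. While $|F|\le K\omega^{3/4}$, the energy $h$ measured from $V(0)$ obeys $|\dot h|=|\dot Fy|\le C|\dot F|(h+C_K\omega)^{1/4}$. An energy $O(\omega)$, which corresponds to $J=O(\omega^{3/4})$, therefore remains of that order. For $|F|\ge K\omega^{3/4}$ we use Eq.~(\ref{dy}), with $K$ large enough at each stage. After finitely many stages we obtain $J\le C_1\omega^{3/4}$ over the whole pulse, with $C_1$ independent of $a$. This requires only $\Sigma(E_0)>2C_1\omega^{3/4}$, which holds for large $a$ by Eq.~(\ref{loop}).

\emph{Ionization.} Let $I_\pm$ now be the intervals, on the two sides of a plateau zero, where $2a_1\omega^{3/5}\le\Fo\mp F\le3a_1\omega^{3/5}$. Use the second rescaling with $\sigma=\omega^{3/5}$. Near $I_+$, the variable $Z=(y-y_*)/\sqrt\sigma$ of a retained electron obeys $cZ^2-C\le Z''\le C(Z^2+1)$. Testing against translates of $(1-t^2)_+^4$ and using the Cauchy--Schwarz inequality bounds $\int Z^2$ locally. This bounds $\int|Z''|$ locally, and hence $Z$ and $Z'$. Limit states thus lie in the closed rescaled loop.

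We claim that, for small $a_1$, a sequence of trajectories cannot have interior limit states in both $I_+$ and $I_-$. Given the claim, the rest of the proofs of Lemma~\ref{l2} and Result~\ref{r1}(a) applies in the rescaled variables. The slowness parameter there is $\omega\sigma^{-3/4}=\omega^{11/20}$, which gives the stated bound.

Suppose the claim fails for arbitrarily small $a_1$. Measure $t$ from the zero, in the direction of increasing $F$. Put $y=\ell Y$ and $\tau=\sqrt\beta\,\ell t$, with $\ell^4=E_0\omega\beta^{-3/2}$. As $\omega\to0$ the equation of motion becomes
\begin{equation}\label{cubic}
Y''+Y^3=\tau .
\end{equation}
By Eqs.~(\ref{loop}), (\ref{ad}) and~(\ref{dy}), a subsequence converges to a solution whose enclosed area satisfies $\sqrt{\mathcal J}\le C(a_1^{5/8}+|\tau|^{-5/6})$ for $|\tau|\ge K$. Here $C$ and $K$ do not depend on $a_1\le1$. Letting $a_1\to0$, we obtain a solution with $\mathcal J=O(|\tau|^{-5/3})$. The well frequency grows like $|\tau|^{1/3}$, so the energy above the well bottom tends to zero at both ends.

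We show that this decay at $+\infty$ implies $Y(0)>0$. For $\tau>0$ put $z=\tau^{1/3}$, $u=Y-z$ and
\[
\mathcal E=\tfrac12u'^2+\tfrac14u^2\big[(u+2z)^2+2z^2\big],\qquad
\mathcal E'=-z''u'+z'u^2(3z+u).
\]
Then $\mathcal E\to0$, and $Y>0$ for large $\tau$. Suppose $Y(0)\le0$, and let $\tau_0\ge0$ be the last zero of $Y$. For $\tau>\tau_0$ we have $u>-z$, so $\mathcal E'\ge-|z''|\sqrt{2\mathcal E}$. Integrating from infinity gives $|u'|\le\sqrt{2\mathcal E}\le z'$, and hence
\[
Y'\le\frac{2z}{3\tau}.
\]
Just after $\tau_0$ we have $Y<z$, and $Y$ is convex as long as this holds. It cannot hold forever, since $Y\to\infty$ while $\limsup Y'\le0$. At the first $\tau_1>\tau_0$ with $Y=z$, convexity gives $Y'\ge z/(\tau_1-\tau_0)\ge z/\tau_1$. This is a contradiction, so $Y(0)>0$.

Equation~(\ref{cubic}) is invariant under $(\tau,Y)\mapsto(-\tau,-Y)$. The decay at $-\infty$ therefore implies $Y(0)<0$. The two conclusions are incompatible, which proves the claim.
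\end{proof}

\paragraph*{Double ionization with recollisions}
We return to Hamiltonian~(\ref{H}). The initial conditions are drawn from any fixed probability density on phase space. An example is a uniform density on bound states in a narrow window around the ground state energy.

\begin{result}\label{r4}
Fix $L,\epsilon>0$ and let $\omega\to0$.
\begin{itemize}
\item[(a)] Let $R>0$ and $E_0>\Et$. The probability that $y$ is retained, while $|x|\ge\epsilon\omega^{-2}$ at some phase in $[6\pi,10\pi]$, tends to zero.
\item[(b)] There is $R_2>\sqrt2$ such that, for $R<R_2$ and every $E_0>\Et$, the probability that either electron is retained tends to zero. For every $R>\sqrt2$ the same holds above some field strictly smaller than $\Fo$.
\end{itemize}
\end{result}

\begin{proof}
It suffices to treat bounded densities of compact support, and so to estimate volumes. The forces are bounded, hence $|x|\le C\omega^{-2}$ and $|p_x|\le C\omega^{-1}$.

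(a) Take a sequence of trajectories in the event. Along a subsequence, $\omega^2x$ converges in $C^1$ to a function $X(s)$, with $X''=F$ wherever $X\ne0$. In the open plateau, let $\Lambda$ be a component of $\{(X,X')\ne(0,0)\}$ that meets $[6\pi,10\pi]$. The zeros of $X$ in $\Lambda$ are simple, so $X''=E_0\sin s$ throughout $\Lambda$.

The length of $\Lambda=(s_0-b,s_0+b)$ is at least $2\pi$. This is clear if $\Lambda$ reaches an end of the plateau. Otherwise $X$ and $X'$ vanish at both ends, so that
\[
\sin s_0\,\sin b=0,\qquad \cos s_0\,(\sin b-b\cos b)=0,
\]
which is impossible for $0<b<\pi$.

We have $|\xi|\le C/(1+x^2)$. Near a simple zero of $X$ the outer electron has speed at least $c/\omega$, so that recollision contributes $O(\omega)$ to $\int|\xi|\,dt$. Away from the zeros, $\xi=O(\omega^4)$. Hence $\int|\xi|\,dt\to0$ on compact parts of $\Lambda$. If $E_0>\Fo$, this is already incompatible with $|y|\le L$ near a crest, which settles $R\le\sqrt2$.

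For $R>\sqrt2$, $\Lambda$ contains an interval $I$ as in Lemma~\ref{l2}. Each of $I_\pm$ contains an interval $I'$ free of zeros of $X$. So Eq.~(\ref{ride}) holds on some phase interval of positive length. It follows that, for small $\omega$, every trajectory in the event satisfies Eq.~(\ref{ride}) at some point of a fixed grid of phases with spacing $\omega^{1/2}$. At each grid point, such states fill a volume $O(\omega^4\omega^{-3})$. By Liouville's theorem the event has volume $O(\omega^{1/2})$.

(b) By (a) and symmetry, we need only consider trajectories with $y$ retained and $|x|<\epsilon\omega^{-2}$ on $[6\pi,10\pi]$, where $\epsilon=E_0/200$. Consider phases within $1$ of the crest $17\pi/2$. There the force on $x$ is at least $-2$, and it is at least $E_0/4$ for $|x|\ge L_1$, with $L_1$ large.

Suppose $x\ge L_1$ at a phase within $1/2$ of the crest. Follow the electron in the time direction in which its velocity is nonnegative. It reaches $\omega^2x\ge E_0/32$, which is excluded. Next suppose $x\le-L_2$ within $1/4$ of the crest. In the same way the electron reaches $-L_1$ within a phase $1/5$, with squared speed at least $E_0(L_2-L_1)/2$. For large $L_2$ it then crosses to $L_1$, which is also excluded.

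So $x$ and $p_x$ are uniformly bounded near the crest. The crest states can accumulate only on bounded orbits of the frozen two-electron problem with $F=E_0$. It remains to show that, for $F>\Fo-\delta_0$, all such orbits have $x\equiv y$, since these fill zero volume. For $F\ge\Fo$ this follows from $\ddot x+\ddot y=2F-G(x)-G(y)\ge0$.

Let $R\ge\sqrt2$ and let $\delta=\Fo-F>0$ be small. Let $[y_l,y_o]$ be the extent of the one-electron loop. On a bounded orbit put $m=\max(x,y)$ and $r=|x-y|$. At a crossing $\dot m$ jumps upward, so
\begin{equation}\label{lead}
\ddot m\ge F-G(m)+g(r).
\end{equation}
Hence $\dot m^2/2+U(m)$ cannot decrease while $m$ increases. Outside $[y_l,y_o]$, $U$ exceeds all its values farther to the right. From such a point $m$ would escape in one time direction, so $y_l\le m\le y_o$ at all times. The acceleration argument above, applied to the trailing electron, then gives $r\le r_1$, with $r_1$ independent of the orbit and of $\delta$.

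Suppose $r\not\equiv0$. Passing to a limit of time translates, we may assume that $r$ is maximal at $t=0$. For $R\ge\sqrt2$ at most one of the two terms of $G'$ is positive, so $G'\le1$. Thus $0\ge\ddot r(0)\ge2g(r)-r$, which gives $r(0)>3/4$. Since $|\ddot x-\ddot y|<3$, we have $r\ge3/8$ for $|t|\le1/2$.

Let $g_0>0$ be the minimum of $g$ on $[3/8,r_1]$. Equation~(\ref{lead}) gives $\ddot m\ge g_0-\delta$ for $|t|\le1/2$, and so $y_o-y_l\ge(g_0-\delta)/8$. This is false for $\delta$ below some $\delta_0>0$, because the loop shrinks to a point.

The probability therefore tends to zero for $E_0>\max(\Et,\Fo-\delta_0)$. The constant $\delta_0$ is uniform on compact ranges of $R\ge\sqrt2$. By Eq.~(\ref{onset}), the maximum equals $\Et$ up to some $R_2>\sqrt2$.
\end{proof}

\section{Conclusion}

At low frequency, the static bound for complete sequential double ionization of collinear ${\rm H}_2$ is sharp exactly when $R\le\sqrt2$. Beyond that distance it is replaced by the area criterion~(\ref{Et}). This criterion has no adjustable parameter and yields a unique critical distance. At $R=\sqrt2$ the threshold lies below the static value by an amount of order $\omega^{3/5}$. Recollisions do not prevent saturation.

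The results are classical and asymptotic in $\omega$. They do not evaluate the finite-frequency value of $I^{(t)}$ computed in Ref.~\cite{maugH2}, and they do not concern the maximum of the knee. The distance criterion counts an electron as ionized even if it is recaptured later. Sharpness is proved for the inner electron, whereas for the neutral molecule we prove saturation only, with a distance $R_2$ that is not explicit. The extension to two and three dimensions, where the frozen motion need not be integrable, remains open.

\end{document}
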